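\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma1}{}[section]
\newenvironment{lemma}{\begin{lemma1}{\bf Lemma.}}{\end{lemma1}}
\newenvironment{theorem}{\begin{lemma1}{\bf Theorem.}}{\end{lemma1}}
\newenvironment{proposition}{\begin{lemma1}{\bf Proposition.}}{\end{lemma1}}
\newenvironment{corollary}{\begin{lemma1}{\bf Corollary.}}{\end{lemma1}}
\newenvironment{remark}{\begin{lemma1}{\bf Remark.}\rm}{\end{lemma1}}
\newenvironment{definition}{\begin{lemma1}{\bf Definition.}}{\end{lemma1}}
\newenvironment{conjecture}{\begin{lemma1}{\bf Conjecture.}}{\end{lemma1}}

\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}

\begin{document}
\title[Strictly nef divisors: a short proof]{Strictly nef divisors: a short proof of the theorem of Campana, Chen and Peternell}
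\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A line bundle $L$ on a complex projective manifold $X$ is {\it strictly nef} if it has positive degree on every curve. This is the one-dimensional part of the Nakai--Moishezon criterion, and by an example of Mumford it does not imply ampleness. Serrano [Se95] proposed that adjunction makes up the difference:

\begin{conjecture} If $L$ is strictly nef on a projective manifold $X$ of dimension $n$, then $K_X+tL$ is ample for all real $t>n+1$.
\end{conjecture}

He proved this for surfaces, and for threefolds apart from some uniruled and some Calabi--Yau cases. Here a {\it Calabi--Yau} threefold is one with $K_X\simeq\sO_X$ and $q(X)=0$. Starting from his results, Campana, Chen and Peternell [CCP05] obtained the following theorem, of which we give a short proof.

\begin{theorem}\label{main} Let $L$ be a strictly nef line bundle on a projective manifold $X$ of dimension $n$. Assume one of the following:
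\begin{enumerate}
\item $n=3$, and $X$ is not a Calabi--Yau threefold with $L\cdot c_2(X)=0$;
\item $\kappa(X)\geq n-2$;
\item the image of the Albanese map of $X$ has dimension at least $n-2$.
\end{enumerate}
Then $K_X+tL$ is ample for all real $t>n+1$.
\end{theorem}

In [CCP05], statement (1) rests on Serrano's threefold theorem, followed by a study of del Pezzo fibrations, conic bundles and divisorial contractions. For (3), generic vanishing yields one effective divisor, and an induction over singular hypersurfaces follows. The extension to singular threefolds by Wang and Zhong [WZ21] has the same plan. When $K_X$ is pseudo-effective, the conjecture is a consequence of generalised abundance; see Lazi\'c and Peternell [LP20]. A proof of that much stronger statement, which would also settle the Calabi--Yau case but does not apply to uniruled manifolds, is announced in [OAI26]. No result of any of these papers, or of [Se95], is assumed below.

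Two changes make the proof short.
\begin{itemize}
\item Generic vanishing produces a section, up to a twist by $\Pic^0$, on {\it every} subvariety at once. The Nakai--Moishezon criterion then applies directly, without adjunction on the subvarieties.
\item All threefolds are treated by one Riemann--Roch computation. If the conjecture fails, then $c_2(X)$ is non-negative on $L$ and on $K_X+5L$, whether or not $X$ is uniruled, while the absence of sections gives $L\cdot c_2(X)\leq0$. So $\chi(\sO_X)\leq0$, and this forces $K_X$ to be trivial.
\end{itemize}
Thus we need neither the classification of surfaces nor that of extremal contractions, and neither minimal models nor abundance. Serrano's theorem that a threefold with $-K_X$ strictly nef is Fano, which is used repeatedly in [CCP05], comes out as a special case.

Several steps are known arguments, which we write out in full. Proposition \ref{basic} and Lemma \ref{noeff} are Serrano's. The use of Hacon's criterion in this problem, and the argument of \S3, come from [CCP05]. Lemma \ref{c2} follows a method of Miyaoka, applied to uniruled varieties by Keel, Matsuki and McKernan [KMM04] and, with a twisted cotangent bundle, by H\"oring [H\"o12]. The proof of Lemma \ref{h1} is an argument of Du [Du26, \S3.1], who combines it with Riemann--Roch in positive characteristic. On Calabi--Yau threefolds, the construction of sections from $L\cdot c_2>0$ goes back to Wilson [Wi89] and Oguiso [Og93].

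We prove (3) in \S2, (2) in \S3 and (1) in \S4.

\tableofcontents

\section{Basic definitions and known results}

We write line bundles additively and $\equiv$ for numerical equivalence. Subvarieties are irreducible and reduced. On a point every line bundle counts as big.

\begin{definition} Let $N$ be a nef line bundle on a projective manifold $X$.
\begin{enumerate}
\item $N$ is almost strictly nef if it is the pull-back of a strictly nef line bundle by a birational morphism onto a projective variety.
\item Given a morphism $f:X\to Y$ to a projective variety, $N$ is $f$-big if it is big on each component of a general fiber of $X\to f(X)$.
\end{enumerate}
\end{definition}

If $N$ is nef and $f$-big and $M$ is ample on $Y$, then $N+f^*M$ is nef and big. Indeed, with $n=\dim X$ and $k=\dim f(X)$ we have $(N+f^*M)^n\geq N^{n-k}\cdot(f^*M)^k>0$.

The cone theorem, the base point free theorem and Kawamata--Viehweg vanishing are used for manifolds only, in their standard forms [KM98].

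\begin{proposition}\label{basic} Let $L$ be strictly nef on a projective manifold $X$ of dimension $n$, and put
$$D=K_X+(n+2)L.$$
\begin{enumerate}
\item $D$ is strictly nef.
\item If some $aK_X+bL$ is big on a submanifold $F\subset X$, then so is $D$.
\item If $W\subset X$ is a subvariety of dimension $d$ with $D^d\cdot W=0$, then $K_X^j\cdot L^{d-j}\cdot W=0$ for $0\leq j\leq d$.
\item If $D$ is big, then $K_X+tL$ is ample for all real $t>n+1$.
\end{enumerate}
\end{proposition}

\begin{proof} By the cone theorem, $\overline{NE}(X)$ is generated by classes on which $K_X\geq0$ and by curves $C$ with $-K_X\cdot C\leq n+1$. As $L\cdot C\geq1$, the bundle $N=K_X+(n+1)L$ is nef. Now $D=N+L$, which gives (1).

The bundles $N,L$ have the same span as $K_X,L$. Hence $cD-(aK_X+bL)$ is nef for $c\gg0$, which gives (2). In (3), the terms in the expansion of $(N+L)^d\cdot W$ are non-negative, so they all vanish, and the claim follows.

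If $D$ is big, then $2D-K_X=D+(n+2)L$ is nef and big. So $D$ is semi-ample by the base point free theorem, and ample by (1). Finally $K_X+tL-\epsilon D$ is nef for $t>n+1$ and small $\epsilon>0$. This proves (4).
\end{proof}

The letter $D$ keeps this meaning throughout. By (4), our task is always to show that $D$ is big.

We now state the other results that we quote. Let $A$ be an abelian variety of dimension $g$ and $\hat A=\Pic^0(A)$. By Mukai [Mu81, 2.2], the Poincar\'e bundle defines an equivalence $\Phi:D^b(A)\to D^b(\hat A)$. Hence
$$T(\sF)=\Phi\big(R\mathcal{H}om(\sF,\sO_A)\big)[g]$$
is an anti-equivalence. An ample line bundle $M$ on $\hat A$ defines an isogeny $\phi_M:\hat A\to A$. Its Fourier--Mukai transform $\hat M$ is a vector bundle on $A$, and $\phi_M^*\hat M^\vee$ is a direct sum of copies of $M$ [Mu81, 3.11].

\begin{theorem}\label{hacon} {\rm (Hacon [Ha04, 1.2])} Let $\sF$ be a coherent sheaf on $A$ with $H^i(A,\sF\otimes\hat M^\vee)=0$ for all $i>0$ and all ample $M$ on $\hat A$. Then $T(\sF)$ is a sheaf, placed in degree $0$.
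\end{theorem}

The next two theorems are needed only in \S4. A foliation is a saturated subsheaf of $T_X$ closed under the Lie bracket; $T_X$ itself is allowed.

\begin{theorem}\label{miyaoka} {\rm (Miyaoka)} Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item Let $H,H_1,H_2$ be ample divisors, $\gamma=H_1\cdot H_2$, and let $\sF$ be a foliation with $c_1(\sF)\cdot\gamma>0$. Then $X$ contains a rational curve $R$ with
$$H\cdot R\leq 6\,\frac{H\cdot\gamma}{c_1(\sF)\cdot\gamma}.$$
\item Let $\sE$ be a vector bundle with nef determinant. Suppose that $c_1(\sG)\cdot H_1\cdot H_2\geq0$ for all torsion free quotients $\sG$ of $\sE$ and all ample $H_1,H_2$. Then $c_2(\sE)\cdot H\geq0$ for all ample, hence for all nef, divisors $H$.
\end{enumerate}
\end{theorem}

Part (1) is bend and break along a foliation [Mi87a], [SB92]; see [Sp20, \S2] for this formulation. Part (2) is [Mi87b, 6.1].

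\begin{theorem}\label{bounded} {\rm (Takemoto, Maruyama; see [HL10, 3.3.7])} On a smooth polarized surface, the slope stable vector bundles $\sE$ of rank $2$ with $c_1=0$ and $c_2=0$ form a bounded family. In particular $\dim\Ext^1(\sE,\sE)$ is bounded.
\end{theorem}

\section{The Albanese map}

For $\sG=\sF$ the following statement is the usual consequence of generic vanishing. What matters here is that $\sG$ is arbitrary. Related generation properties of such sheaves $\sF$ are studied by Pareschi [Pa23].

\begin{proposition}\label{gv} Let $f:X\to A$ be a morphism from a projective manifold to an abelian variety. Let $N$ be nef and $f$-big, and put $\sF=f_*\sO_X(K_X+N)$. If $\sG$ is a coherent sheaf on $A$ with $\Hom(\sF,\sG)\neq0$, then
$$H^0(A,\sG\otimes P)\neq0\quad\text{for some }P\in\Pic^0(A).$$
\end{proposition}

\begin{proof} Let $M$ be ample on $\hat A$ and let $f':X'\to\hat A$ be the base change of $f$ by the \'etale map $\phi_M$. The pull-back $N'$ of $N$ is nef and $f'$-big on each component of $X'$, so $N'+f'^*M$ is nef and big. Kawamata--Viehweg vanishing, relative and absolute, gives
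$$H^i(\hat A,\phi_M^*\sF\otimes M)=H^i(X',K_{X'}+N'+f'^*M)=0\qquad(i>0).$$
Since $\sF\otimes\hat M^\vee$ is a direct summand of $\phi_{M*}\phi_M^*(\sF\otimes\hat M^\vee)$, it has no higher cohomology either. By (\ref{hacon}), $T(\sF)$ is a sheaf in degree $0$.

Suppose that $H^0(A,\sG\otimes P)=0$ for all $P$. By base change and Serre duality, the $j$-th cohomology of the derived fiber of $T(\sG)$ at $P\in\hat A$ is
$$\Ext^{g+j}(\sG,P)=H^{-j}(A,\sG\otimes P^{-1})^*.$$
This vanishes for all $j\geq0$. Nakayama's lemma, applied to the top cohomology sheaf, shows that $T(\sG)$ is concentrated in negative degrees. Such a complex has no non-zero morphism to a sheaf in degree $0$. Therefore
$$\Hom(\sF,\sG)=\Hom(T(\sG),T(\sF))=0,$$
a contradiction.
\end{proof}

\begin{theorem}\label{alb} Let $L$ be strictly nef on a projective manifold $X$ of dimension $n$, and let $f:X\to A$ be a morphism to an abelian variety. Suppose that on each component $F$ of a general fiber, $K_F+sL_F$ is big for some $s$. Then $K_X+tL$ is ample for $t>n+1$.
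\end{theorem}

\begin{proof} As $K_F=K_X|_F$, the bundle $D$ is $f$-big by \ref{basic}(2). Take $M$ ample on $A$ and put $B=D+f^*M$. Both $B$ and $2B-K_X$ are nef and big, so $mB$ is spanned for some $m\geq2$ by the base point free theorem. Thus $f^*f_*\sO_X(mD)\to\sO_X(mD)$ is surjective. In particular, for every subvariety $W\subset X$ the restriction map
$$f_*\sO_X(mD)\to f_*\sO_W(mD)$$
is non-zero. Moreover $mD-K_X=(m-1)D+(n+2)L$ is nef and $f$-big. By (\ref{gv}), the bundle $(mD+f^*P)|_W$ has a non-zero section for some $P\in\Pic^0(A)$.

We show that $D^d\cdot W>0$ by induction on $d=\dim W$, the case $d=0$ being trivial. If $d>0$, the divisor $Z$ of our section is non-zero, because $D$ has positive degree on the curves in $W$. Hence $mD^d\cdot W=D^{d-1}\cdot Z>0$. For $W=X$ this says that $D$ is big.
\end{proof}

The hypothesis on $F$ always holds in dimension at most two. For almost strictly nef bundles on surfaces, bigness was shown in [CCP05] when $\kappa=0$ and by Chaudhuri [Ch20] in general. With (\ref{gv}) no classification is required.

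\begin{proposition}\label{surface} Let $N$ be almost strictly nef on a projective manifold $S$.
\begin{enumerate}
\item If $\dim S=2$, then $N^2>0$ or $K_S\cdot N>0$.
\item If $\dim S\leq2$, then $K_S+sN$ is big for $s\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof} We may assume $\dim S=2$. Write $N=\pi^*L$ with $\pi$ birational and $L$ strictly nef, and let $H$ be the pull-back by $\pi$ of a very ample divisor. The curves of $N$-degree zero are the finitely many curves contracted by $\pi$. So for any divisor $G\geq0$,
$$N\cdot G\leq0\ \Longrightarrow\ H\cdot G=0.\eqno(*)$$
Taking $G\in|H|$, we see that $N\cdot H>0$.

(1) Suppose that $N^2=0$ and $K_S\cdot N\leq0$, and let $m\gg0$.

If $q(S)=0$, then $\chi(\sO_S)\geq1$. Also $h^2(mN)=h^0(K_S-mN)=0$, since $(K_S-mN)\cdot H<0$. Riemann--Roch gives
$$h^0(mN)\geq\chi(\sO_S)-\frac m2K_S\cdot N\geq1.$$
Then $N\cdot H=0$ by $(*)$, which is false.

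If $q(S)>0$, the general fiber of the Albanese map $f$ is finite, or is a union of curves of positive $N$-degree. Thus $mN$ is $f$-big and $\sF=f_*\sO_S(K_S+mN)\neq0$. By (\ref{gv}) with $\sG=\sF$, we have $K_S+mN\equiv G$ for some $G\geq0$. Then $(*)$ gives $(K_S+mN)\cdot H=0$, which is false for large $m$.

(2) By (1) we have $(K_S+sN)^2>0$ and $(K_S+sN)\cdot H>0$ for $s\gg0$. So $K_S+sN$ is big by Riemann--Roch.
\end{proof}

From (\ref{alb}) and \ref{surface}(2) we get statement (3) of Theorem \ref{main}:

\begin{corollary}\label{albcor} Let $L$ be strictly nef on a projective manifold $X$ of dimension $n$ whose Albanese image has dimension at least $n-2$. Then $K_X+tL$ is ample for $t>n+1$.
\end{corollary}

\section{The case of large Kodaira dimension}

\begin{theorem} Let $L$ be strictly nef on a projective manifold $X$ of dimension $n$ with $\kappa(X)\geq n-2$. Then $K_X+tL$ is ample for $t>n+1$.
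\end{theorem}

\begin{proof} By (\ref{albcor}) we may assume $n\geq3$. Resolve a pluricanonical map whose image has dimension $\kappa(X)$, and take the Stein factorization. We get a birational morphism $\pi:\hat X\to X$ from a projective manifold and a fibration $h:\hat X\to Y$ with $\dim Y\geq n-2$, such that
$$m\pi^*K_X\sim h^*M+E$$
with $m>0$, $M$ ample and $E\geq0$. Fix $H$ ample on $\hat X$.

Let $F$ be a very general fiber of $h$. Then $\dim F\leq2$ and $\pi^*L|_F$ is almost strictly nef. By \ref{surface}(2), $B=K_{\hat X}+s\pi^*L$ is big on $F$ for some integer $s$. So $(lB-H)|_F$ has a non-zero section for some $l>0$. As $F$ is very general, $h_*\sO_{\hat X}(lB-H)\neq0$, and hence $lB-H+kh^*M$ is effective for $k\gg0$. Therefore $lB+km\pi^*K_X$ is big, and so is its push-forward $(l+km)K_X+lsL$. We conclude by \ref{basic}(2) and (4).
\end{proof}

\section{Threefolds}

In this section $X$ is a smooth projective threefold, $L$ is strictly nef, and we assume that {\it $D=K_X+5L$ is not big}. By \ref{basic}(3),
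$$K_X^3=K_X^2\cdot L=K_X\cdot L^2=L^3=0.\eqno(**)$$
We must show that $X$ is Calabi--Yau with $L\cdot c_2(X)=0$. The three lemmas below control $h^0$, the linear term and $h^2$ in the Riemann--Roch formula for $K_X+2mL$.

\begin{lemma}\label{noeff} No non-zero effective divisor is numerically equivalent to a combination $aK_X+bL$.
\end{lemma}

\begin{proof} Let $G$ be such a divisor and $S$ a component of $G$, of multiplicity $r>0$. By $(**)$ we have $D^2\cdot G=0$, so $D^2\cdot S=0$ as $D$ is nef. Then $L^2\cdot S=K_X\cdot L\cdot S=0$ by \ref{basic}(3). The other components of $G$ meet $S$ in effective cycles, whence
$$rL\cdot S^2\leq L\cdot S\cdot G=0.$$
Let $\nu:S'\to S$ be the normalization, $\hat S\to S'$ a desingularization, and $N$ the pull-back of $L$ to $\hat S$. The push-forward of $K_{\hat S}$ to $S'$ is $K_{S'}=\nu^*((K_X+S)|_S)-\Gamma$, where $\Gamma\geq0$ is the conductor. Hence
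$$N^2=0\quad\text{and}\quad K_{\hat S}\cdot N\leq(K_X+S)\cdot S\cdot L\leq0.$$
This contradicts \ref{surface}(1).
\end{proof}

\begin{lemma}\label{c2} $L\cdot c_2(X)\geq0$ and $D\cdot c_2(X)\geq0$.
\end{lemma}

\begin{proof} Let $H_1,H_2$ be ample, and take slopes $\mu$ with respect to $\gamma=H_1\cdot H_2$. We claim that the maximal destabilizing subsheaf $\sF\subset T_X$ satisfies
$$\mu(\sF)\leq6L\cdot\gamma.$$
We may assume $\mu(\sF)>0$. Modulo torsion, $\bigwedge^2\sF$ is then zero or semistable of slope $2\mu(\sF)>\mu(\sF)$. So the map $\bigwedge^2\sF\to T_X/\sF$ given by the Lie bracket vanishes, and $\sF$ is a foliation. Apply \ref{miyaoka}(1) with $H=kL+H_1$, $k>0$. As $L$ is strictly nef, every curve has $H$-degree at least $k$. Hence
$$k\,c_1(\sF)\cdot\gamma\leq6(kL+H_1)\cdot\gamma,$$
and the claim follows as $k\to\infty$.

Dually, every torsion free quotient of $\sE=\Omega^1_X\otimes\sO_X(6L)$ has non-negative slope, for all $H_1,H_2$. Also $\det\sE=D+13L$ is nef. By \ref{miyaoka}(2), the class
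$$c_2(\sE)=c_2(X)+12K_X\cdot L+108L^2$$
is non-negative on $L$ and on $D$. By $(**)$ the last two terms contribute nothing.
\end{proof}

\begin{lemma}\label{h1} $h^1(X,-2mL)$ is bounded for $m\geq1$.
\end{lemma}

\begin{proof} Fix a smooth ample surface $S\subset X$ and an ample divisor $H$ on $S$, and put $N=mL|_S$. Kodaira vanishing gives $H^1(X,-2mL-S)=0$, so it suffices to bound $h^1(S,-2N)$. This number is zero if $N^2>0$, by Kawamata--Viehweg vanishing. So let $N^2=0$. Then $H^0(S,2N)=0$, since $N$ is strictly nef.

If $H^1(S,-2N)\neq0$, choose a non-split extension
$$0\to\sO_S(-N)\to\sE\to\sO_S(N)\to0.$$
It has $c_1(\sE)=0$ and $c_2(\sE)=0$. We claim that $\sE$ is $H$-stable. If not, there is a saturated subsheaf $\sO_S(M)\subset\sE$ with $M\cdot H\geq0$. The quotient is $\mathcal I_Z(-M)$ with $Z$ finite, and $c_2(\sE)=0$ gives $M^2={\rm length}(Z)\geq0$. So $M\cdot N\geq0$ by the Hodge index theorem. Since $M\cdot H>-N\cdot H$, the induced map $\sO_S(M)\to\sO_S(N)$ is non-zero. Its divisor has $N$-degree $-M\cdot N\leq0$, and so is zero. The map is therefore an isomorphism and splits the extension, a contradiction.

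Now consider the natural maps
$$H^1(S,-2N)=\Ext^1(\sO_S(N),\sO_S(-N))\to\Ext^1(\sO_S(N),\sE)\to\Ext^1(\sE,\sE).$$
The kernel of the first is the image of $\Hom(\sO_S(N),\sO_S(N))=\bC$. The kernel of the second is the cokernel of $\Hom(\sE,\sE)\to\Hom(\sO_S(-N),\sE)$. This cokernel is zero: as $H^0(S,2N)=0$, the target is spanned by the given inclusion. Thus
$$h^1(S,-2N)\leq1+\dim\Ext^1(\sE,\sE),$$
which is bounded independently of $m$ by (\ref{bounded}).
\end{proof}

In view of \ref{basic}(4), the next statement completes the proof of Theorem \ref{main}.

\begin{theorem}\label{three} Let $L$ be strictly nef on a smooth projective threefold $X$. If $K_X+5L$ is not big, then $K_X\simeq\sO_X$, $q(X)=0$ and $L\cdot c_2(X)=0$.
\end{theorem}

\begin{proof} We have $q(X)=0$ by (\ref{albcor}). Riemann--Roch gives $K_X\cdot c_2(X)=-24\chi(\sO_X)$ and, by $(**)$,
$$\chi(K_X+2mL)=\frac m6\,L\cdot c_2(X)-\chi(\sO_X).$$
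For $m\geq3$ the bundle $K_X+2mL$ is strictly nef, hence non-trivial, so it has no non-zero section by (\ref{noeff}). Therefore
$$\chi(K_X+2mL)\leq h^2(K_X+2mL)=h^1(-2mL).$$
The right hand side is bounded by (\ref{h1}), so $L\cdot c_2(X)\leq0$. Now (\ref{c2}) yields
$$L\cdot c_2(X)=0\quad\text{and}\quad-24\chi(\sO_X)=D\cdot c_2(X)\geq0.$$
Since $q(X)=0$, this means $1+h^2(\sO_X)-h^0(K_X)\leq0$. So $K_X$ has a non-zero section, and by (\ref{noeff}) it vanishes nowhere.
\end{proof}

\begin{remark} The hypothesis of (\ref{three}) passes to finite \'etale covers, so they all have $q=0$. By the Beauville--Bogomolov decomposition, an exception in dimension three would thus also have finite fundamental group.
\end{remark}

Combining (\ref{alb}) and (\ref{three}), we also recover the complement to Theorem \ref{main} given in [CCP05, 3.6].

\begin{corollary} Let $L$ be strictly nef on a projective manifold $X$ of dimension $n$ whose Albanese image has dimension $n-3$. Suppose that no component $F$ of a general Albanese fiber is Calabi--Yau with $L_F\cdot c_2(F)=0$. Then $K_X+tL$ is ample for $t>n+1$.
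\end{corollary}

\end{document}
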